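\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Efcc}{E^{\mathrm{fcc}}}
\newcommand{\cub}{Q_{\mathrm{co}}}
\newcommand{\tcub}{Q_{\mathrm{tco}}}
\newcommand{\nirr}{n_{\mathrm{irr}}}
\newcommand{\ntw}{n_{\mathrm{tw}}}
\newcommand{\bonds}{\mathcal{B}}

\begin{document}

\title{A short proof of face-centered cubic crystallization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flatley and Theil proved that, for a class of two- and three-body potentials in
$\R^3$, the least energy per particle tends to that of the face-centered cubic
(fcc) lattice as the number of particles grows. We give a short proof of their
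theorem, under weaker hypotheses. To second order, the relative stretch of a long
bond is a signed average of nearest neighbor strains. A double count shows that
every nearest neighbor bond receives the same total weight, and this weight is
zero because the lattice is in equilibrium. Neither a continuum rigidity theorem
nor a resummation over lattice paths is needed.
\end{abstract}

\section{Introduction}

At low temperature the atoms of most solids form a periodic pattern, although the
forces between them single out no position and no direction. The crystallization
problem asks for a derivation of this order from energy minimization; see
\cite{BL} for a survey. This paper concerns the fcc lattice
\[
L=\mathbb Zb_1+\mathbb Zb_2+\mathbb Zb_3,\qquad
b_1=\tfrac1{\sqrt2}(0,1,1),\quad b_2=\tfrac1{\sqrt2}(1,0,1),\quad
b_3=\tfrac1{\sqrt2}(1,1,0).
\]

In the plane, Heitmann and Radin \cite{HR} showed that ground states of sticky
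disks lie on the triangular lattice. Theil \cite{The} obtained the triangular
lattice for potentials with a narrow well and a weak tail of infinite range. His
method was adapted to the honeycomb by E and Li \cite{EL} and to the square
lattice by B\'etermin, De Luca and Petrache \cite{BDP}.

In three dimensions, S\"ut\H{o} \cite{Suto} found periodic, highly degenerate
ground states for potentials with compactly supported Fourier transform. For
potentials with a narrow well the natural candidates are the stackings of
triangular layers, among them fcc and the hexagonal close packing (hcp). All of
them have maximal density \cite{Hal}, and all give each particle the maximal
number of twelve neighbors \cite{SW}. The choice between them is therefore made
by more distant pairs. Flatley and Theil \cite{FT} found conditions under which
fcc is chosen.

For a finite set $Y\subset\R^3$, a pair potential $V$ and a three-body potential
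$V_3$, put
\begin{align*}
E(Y)&=2\sum_{\{x,x'\}\subset Y}V(|x-x'|)+6\sum_{\{x,x',x''\}\subset Y}V_3(x,x',x''),\\
\Efcc(r)&=\sum_{k\in L\setminus\{0\}}V(r|k|)
+2\sum_{\{k,k'\}\subset L\setminus\{0\}}V_3(0,rk,rk').
\end{align*}

\begin{thm}[Main theorem]\label{thm:main}
There is $\alpha_0>0$ with the following property. If $0<\alpha<\alpha_0$ and
$(V,V_3)$ is $\alpha$-admissible (Definition~\ref{def:adm}), then every nonempty
finite set $Y\subset\R^3$ satisfies
\begin{equation}\label{eq:lower}
\frac{E(Y)}{\#Y}>\min_{r>0}\Efcc(r)=\Efcc(1).
\end{equation}
For the sets $Y_R=L\cap B(0,R)$ one has
\begin{equation}\label{eq:limit}
\lim_{R\to\infty}\frac{E(Y_R)}{\#Y_R}=\min_{r>0}\Efcc(r).
\end{equation}
\end{thm}

The $\alpha$-localized potentials of \cite{FT} are $\alpha$-admissible, so this
statement contains \cite[Theorem~1.1]{FT}. We are not aware of any other proof of
that theorem.

We keep the general plan of \cite{The,FT}: prove a minimum distance bound,
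classify particles by their neighborhoods, and pay for all errors with strain and
defects. The count of medium-range pairs through their common neighbors also
comes from \cite{FT}. No lemma of \cite{FT} is quoted. The only nontrivial outside
input is Theorem~\ref{thm:kiss} on points of the unit sphere, which \cite{FT}
imports as well. The simplification has three sources.
\begin{enumerate}
\item In \cite{FT} long bonds are expanded along weighted families of lattice
paths. This creates rotation terms, which are cancelled by reflecting the paths.
We follow the straight segment instead, and no rotation terms appear
(Lemma~\ref{lem:resolve}). One double count then replaces the path sets, the
reflections and the lattice sum identities (Proposition~\ref{prop:scale}).
Integration along a bond is familiar from the theory of atomistic stress, see
\cite{OT}; resolving a load along the bars of a rigid frame goes back to Maxwell
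\cite{Max}.
\item At each length scale we discard the regions of large total strain together
with the defects. In what remains, all neighborhoods have nearly the same
orientation, and a reference configuration is given by three commuting shifts
(Proposition~\ref{prop:chart}). This replaces the inductive gluing of local
embeddings.
\item The rigidity theorem of Friesecke, James and M\"uller \cite{FJM} is replaced
by the Cauchy--Schwarz inequality along a path. In the plane, that theorem was
already avoided in \cite{BDP}, by means of an estimate of John.
\end{enumerate}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Write $e^*=\Efcc(1)$ and $n=\#Y$, and call the points of $Y$ \emph{sites}. We say
that $Y$ is \emph{separated} if distinct sites are more than $1-\alpha$ apart. The
\emph{bonds} of $Y$ and their \emph{strains} are
\[
\bonds=\{(x,x')\in Y\times Y:\ |\eps(x,x')|<\alpha\},\qquad \eps(x,x')=|x-x'|-1,
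\]
and we put
\[
S=\sum_{(x,x')\in\bonds}\eps(x,x')^2,\qquad T=\sum_{(x,x')\in\bonds}\eps(x,x').
\]
A site is \emph{cubic} if its neighborhood resembles that in fcc, \emph{twisted}
if it resembles that in hcp, and \emph{irregular} otherwise
(Definition~\ref{def:sites}). Let $\ntw$ and $\nirr$ count the last two kinds. We
shall prove that every separated $Y$ satisfies
\begin{equation}\label{eq:fine}
E(Y)\ge e^*n+\tfrac14S+\nirr+\alpha^{1/2}\ntw .
\end{equation}

Section~\ref{sec:pot} defines the potentials and reduces the problem to separated
sets. Section~\ref{sec:local} describes the neighborhood of a site.
Section~\ref{sec:rigid} contains the rigidity estimates and the reference
configurations. In Section~\ref{sec:loc} we show that the interactions of any
given range contribute their lattice value plus an explicit multiple of $T$, up
to a controlled error. In Section~\ref{sec:proof} we add up the ranges, and the
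multiples of $T$ cancel. Two elementary proofs and a list of notation are in the
appendix.

Throughout, $\alpha$ is small and balls are closed. The constants $C$, and those
implied by $O(\cdot)$, are absolute. We write $o(1)$ for a quantity that tends to
$0$ with $\alpha$, uniformly in everything else. In a separated set a ball of
radius $R\ge1$ contains $O(R^3)$ sites; we use this without comment.

\section{Admissible potentials}\label{sec:pot}

\begin{defn}\label{def:adm}
The pair $(V,V_3)$ is $\alpha$-admissible if the following conditions hold. The
function $V:[0,\infty)\to\R$ is $C^1$ on $(1-\alpha,1+\alpha)$ and on
$[4/3,\infty)$, tends to $0$ at infinity, and satisfies $V(1)=-1$ and
\begin{align}
V&\ge1/\alpha&&\text{on }[0,1-\alpha],\label{V:core}\\
V''&\ge1&&\text{on }(1-\alpha,1+\alpha),\label{V:well}\\
V&\ge-\alpha^{1/4}&&\text{on }[1+\alpha,4/3],\label{V:gap}\\
|V''|&\le\alpha^{1/4}&&\text{on }[4/3,\sqrt{7/2}],\label{V:med}\\
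|V''(r)|&\le\alpha r^{-10}&&\text{on }[\sqrt{7/2},\infty),\label{V:tail}
\end{align}
where $V''$ may be taken in the sense of distributions. Moreover
\begin{gather}
\sum_{k\in L\setminus\{0\}}|k|\,V'(|k|)=0,\label{V:eq}\\
V(\sqrt{8/3})-3V(\sqrt3)\ge\alpha^{1/2}.\label{V:fcc}
\end{gather}
The potential $V_3$ is a symmetric function $\Psi(r_1,r_2,r_3)$ of the three
mutual distances, with $\Psi\ge\Psi(1,1,1)=-1$ and
\begin{align}
\Psi&\ge0&&\text{if }\max_i|r_i-1|\ge\alpha,\label{P:pos}\\
\Psi&\ge1/\alpha&&\text{if }\min_ir_i\le1-\alpha\text{ and }\max_ir_i<4/3,\label{P:core}\\
\Psi&=0&&\text{if }\max_ir_i\ge7/5.\label{P:supp}
\end{align}
\end{defn}

\subsection{Discussion}

The definition in \cite[Definition~2.1]{FT} is more restrictive in four ways.
There $V$ and $\Psi$ are $C^1$ everywhere, and $V'(\sqrt3)\ge0$. The bound
\eqref{V:med} is imposed on all of $[1+\alpha,\sqrt{7/2}]$; integrating from
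infinity then gives $|V|,|V'|\le\alpha^{1/4}$ on that interval, and hence
\eqref{V:gap}. Finally, $r\mapsto\sum_{k\neq0}V(r|k|)$ is assumed minimal at $r=1$,
which implies \eqref{V:eq}.

There is a reason to enlarge the class. Read literally, the conditions in the
arXiv text of \cite{FT} are incompatible for small $\alpha$: the bounds on
$V(1+\alpha)$ and $V'(1+\alpha)$, with convexity in the well, force
$V(1)\ge-2\alpha^{1/4}$. We make no use of this. It is remedied either by allowing
a corner at $1+\alpha$, or by asking only for a lower bound on $[1+\alpha,4/3]$,
as in \cite{The}. Definition~\ref{def:adm} covers both readings.

Our class is not empty. Let $V(r)=-1+2\alpha^{-3}(r-1)^2$ on $[0,1+\alpha]$, and
continue it by a smooth nonnegative function that vanishes near $4/3$. Beyond
$4/3$ let $V=\alpha^{1/2}\psi$, where $\psi$ is a fixed smooth function supported
in $(1.5,1.7)$ with $\psi(\sqrt{8/3})=1$. The conditions on $\Psi$ are independent
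of $V$ and are clearly consistent.

\subsection{First consequences}

Integration of \eqref{V:med} and \eqref{V:tail} gives, for $i=0,1,2$,
\begin{equation}\label{eq:decay}
|V^{(i)}|\le C\alpha^{1/4}\ \text{ on }[4/3,2],\qquad
|V^{(i)}(r)|\le\alpha r^{-8-i}\ \text{ for }r\ge\sqrt{7/2}.
\end{equation}
Hence $|V'(1)|\le C\alpha^{1/4}$ by \eqref{V:eq}. By \eqref{V:well},
\begin{equation}\label{eq:well}
V(1+\eps)\ge-1+V'(1)\eps+\tfrac12\eps^2\qquad\text{for }|\eps|<\alpha.
\end{equation}
In particular $V(r)\ge-C(1+r)^{-8}$ for all $r\geq0$. A point of $L$ has $12$
nearest neighbors and lies in $24$ unit triangles, and all longer distances in
$L$ are at least $\sqrt2>7/5$. Therefore
\begin{equation}\label{eq:estar}
e^*=-12-48+\sum_{k\in L,\ |k|>1}V(|k|)<0 .
\end{equation}

\begin{prop}[Minimum distance]\label{prop:sep}
Suppose that $E(Y)\le e^*\#Y$ for some nonempty finite $Y$. Then any such $Y$ with
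the least number of points is separated.
\end{prop}

\begin{proof}
Let $M$ be the largest number of sites in a ball of diameter $1-\alpha$, and
suppose that $M\ge2$. Choose a site $x$ in a ball that contains $M$ sites. Every
unit cube contains at most $CM$ sites. By \eqref{V:core}, the pair terms of $E(Y)$
that involve $x$ add up to at least $2(M-1)/\alpha-CM$. By
\eqref{P:pos} and \eqref{P:core}, the three-body terms that involve $x$ add up to
at least $6\binom{M-1}2/\alpha-CM^2$. Thus
\[
E(Y)-E(Y\setminus\{x\})\ge\frac{(M-1)(3M-4)}\alpha-CM^2
\ge\Big(\frac1{2\alpha}-C\Big)M^2>0>e^*.
\]
So $E(Y\setminus\{x\})<e^*(\#Y-1)$, which contradicts minimality.
\end{proof}

From now until Section~\ref{sec:end}, $Y$ is a finite separated set.

\section{Nearest neighbor geometry}\label{sec:local}

\subsection{The two model neighborhoods}

The unit vectors of $L$ form the \emph{cuboctahedron}
$\cub=\{\pm b_i\}\cup\{b_i-b_j:i\ne j\}$. In suitable cylindrical coordinates it
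consists of a hexagon of radius $1$ at height $0$, with angles the multiples of
$60^\circ$, and two triangles of radius $1/\sqrt3$ at heights $\pm\sqrt{2/3}$. The
upper triangle has angles $30^\circ,150^\circ,270^\circ$, and the lower one is its
negative. Replacing the lower triangle by the mirror image of the upper one gives
the \emph{twisted cuboctahedron} $\tcub$. Two points at distance $1$ are said to be
\emph{in contact}. The following facts, in which $Q$ is either set, can be read
off from the coordinates.
\begin{enumerate}
\item[(Q1)] The convex hull of $Q$ has $8$ triangular and $6$ square faces, and
its edges are the $24$ contacts. Each face has distance at least $1/\sqrt2$ from
$0$. Hence for every $v\in\R^3$ there is $e\in Q$ with $e\cdot v\ge|v|/\sqrt2$.
\item[(Q2)] Every distance between distinct points of $Q$ is $1$, or lies in
$\Lambda=\{\sqrt2,\sqrt{8/3},\sqrt3\}$, or is at least $\sqrt{11/3}>19/10$. The
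pairs at distance $\sqrt2$ are the diagonals of the squares, and we have
\[
\begin{array}{l|ccc}
\text{distance }\lambda&\sqrt2&\sqrt{8/3}&\sqrt3\\\hline
\text{ordered pairs in }\cub&24&0&48\\
\text{ordered pairs in }\tcub&24&6&36\\
\text{points of $Q$ in contact with both points of such a pair}&2&2&1
\end{array}
\]
\item[(Q3)] Each point of $\cub$ lies in exactly two triangles of contacts. Such
a triangle forms a regular tetrahedron with $0$, and the twelve differences of
distinct vertices of this tetrahedron are the points of $\cub$.
\end{enumerate}

\begin{thm}\label{thm:kiss}
Let $Z$ be a subset of the unit sphere of $\R^3$ whose points have mutual
distances at least $1$.
\begin{enumerate}
\item[(a)] \textup{(Sch\"utte and van der Waerden \cite{SW})} $Z$ has at most $12$
points.
\item[(b)] \textup{(Flatley, Tarasov, Taylor and Theil \cite{FTTT})} $Z$ has at
most $24$ unordered pairs in contact. If it has $24$, then $Z=A\cub$ or $Z=A\tcub$
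for some $A\in O(3)$.
\end{enumerate}
\end{thm}

The published proof of (b) is computer-assisted.

\subsection{Neighborhoods in a separated set}

Let $N(x)=\{x':(x,x')\in\bonds\}$ be the set of \emph{neighbors} of $x$.

\begin{lemma}\label{lem:shell}
Each $N(x)$ contains at most $12$ sites and at most $24$ unordered bonded pairs.
If it contains $24$ such pairs, then there are $Q\in\{\cub,\tcub\}$, $A\in O(3)$
and a bijection $\phi:Q\to N(x)$ such that $\phi(e)=x+Ae+o(1)$, and such that
$\phi(e),\phi(f)$ are bonded exactly when $e,f$ are in contact.
\end{lemma}

\begin{proof}
Consider any sequence of sets $N(x)-x$ with $\alpha\to0$. Along a subsequence, the
number of points and the bond graph are constant and the points converge. The
limit satisfies the hypothesis of Theorem~\ref{thm:kiss}, and every bond becomes a
contact. This gives both bounds. If there are $24$ bonded pairs, the limit is some
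$AQ$, and the bonds account for all of its contacts.
\end{proof}

\begin{defn}\label{def:sites}
A site $x$ is \emph{regular} if $N(x)$ contains $24$ bonded pairs, and
\emph{irregular} otherwise. A regular site is \emph{cubic} if $Q=\cub$ and
\emph{twisted} if $Q=\tcub$; by (Q2) these cases exclude each other. A site $x$ is
\emph{interior} if all sites in $B(x,3)$ are regular.
\end{defn}

\begin{lemma}[Descent]\label{lem:descent}
Let $x$ be regular, let $x'$ be another site, and put $r=|x-x'|$.
\begin{enumerate}
\item[(a)] If $r\le7/5$, then $x'\in N(x)$.
\item[(b)] Some $z\in N(x)$ satisfies $|z-x'|\le r-1/3$.
\item[(c)] If $7/5<r\le19/10$ and all neighbors of $x$ are regular, then $x$ and
$x'$ have a common neighbor.
\end{enumerate}
\end{lemma}

\begin{proof}
By (Q1), some $z\in N(x)$ satisfies $|z-x'|\le F(r)+o(1)$, where
$F(r)=(r^2-\sqrt2\,r+1)^{1/2}$. This function increases for $r\ge1/\sqrt2$. If
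$r\le7/5$, then $F(7/5)<1$ and separation give $z=x'$, which proves (a) and (b).
If $r>7/5$, then $F(r)\le r-2/5$, which proves (b). Since $F(19/10)<7/5$, part (c)
follows from (a) applied to $z$.
\end{proof}

\begin{lemma}[Common neighbors]\label{lem:ring}
Let $x$ be interior, and let $p=\phi(e)$, $q=\phi(f)$ be neighbors of $x$ with
$|e-f|=\lambda\in\Lambda$. Then $p$ and $q$ have exactly $\nu_\lambda$ common
neighbors, where
\[
\nu_{\sqrt2}=4,\qquad\nu_{\sqrt{8/3}}=3,\qquad\nu_{\sqrt3}=2.
\]
If $\lambda=\sqrt2$, one of them lies at $p+q-x+o(1)$ and is bonded to the images
of all four vertices of the square with diagonal $\{e,f\}$.
\end{lemma}

\begin{proof}
See the appendix.
\end{proof}

\section{Rigidity and reference configurations}\label{sec:rigid}

\subsection{Rigidity of the cells}

A \emph{cell} is a regular tetrahedron or octahedron with unit edges. For an edge
$(a,a')$ and a displacement $u$ of its endpoints, the linearized strain is
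\[
\ell_{aa'}(u)=(a'-a)\cdot(u(a')-u(a)).
\]
An \emph{infinitesimal motion} is a map $k\mapsto t+Bk$ with $B$ skew-symmetric.
To pass between true and linearized strains we use the inequality
\begin{equation}\label{eq:lin}
0\le|v+h|-|v|-\frac{v\cdot h}{|v|}\le\frac{|h|^2}{2|v|}\qquad(v\ne0).
\end{equation}

\begin{lemma}\label{lem:cell}
A displacement $u$ of the vertices of a cell with $\ell_{aa'}(u)=0$ on all edges
is the restriction of an infinitesimal motion.
\end{lemma}

\begin{proof}
This is classical; see the appendix for the computation.
\end{proof}

We draw two consequences. For the first, let $\sigma(x)^2$ be the sum of
$\eps(z,z')^2$ over the bonds with $z\in B(x,2)$. Then $\sigma(x)\le C\alpha$ and
$\sum_x\sigma(x)^2\le CS$.

\begin{lemma}[Local rigidity]\label{lem:rigid}
If $x$ is interior, the matrix $A$ in Lemma~\ref{lem:shell} can be chosen so that
$|\phi(e)-x-Ae|\le C\sigma(x)$ for all $e\in Q$.
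\end{lemma}

\begin{proof}
Let $\hat Q$ consist of $Q$, the origin, and one point $e+f$ for each square of
$Q$, where $\{e,f\}$ is a diagonal. This is the vertex set of $8$ tetrahedra and
$6$ octahedra, one for each face of $Q$. Cells that belong to adjacent faces share
a triangle, and an infinitesimal motion is determined by its values on a
triangle. So Lemma~\ref{lem:cell} also holds for $\hat Q$ with the edges of these
cells.

Put $\phi(0)=x$, and extend $\phi$ to $\hat Q$ by Lemma~\ref{lem:ring}. Then $\phi$
maps all these edges to bonds, and $\phi(k)=x+Ak+o(1)$. Now choose $A\in O(3)$ and
$t\in\R^3$ anew, so as to minimize $\sum_{k\in\hat Q}|\phi(k)-t-Ak|^2$, and put
$u(k)=A^{-1}(\phi(k)-t)-k$. Then $\|u\|=o(1)$ in $\ell^2(\hat Q)$, and by minimality
$u$ is orthogonal to the infinitesimal motions. On this orthogonal complement,
$\max|\ell_{aa'}(u)|$ is a norm. Hence \eqref{eq:lin} gives
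\[
\|u\|\le C\max|\ell_{aa'}(u)|\le C\sigma(x)+C\|u\|^2 .
\]
The last term can be absorbed, and $|\phi(e)-x-Ae|=|u(e)-u(0)|$.
\end{proof}

The second consequence concerns the lattice alone. An \emph{edge} of $L$ is a pair
of points at distance $1$; we orient each edge arbitrarily.

\begin{lemma}[Resolution of a long bond]\label{lem:resolve}
For each $k\in L\setminus\{0\}$ there are real weights $\gamma_k(a,a')$ on the edges
of $L$ in $B(0,|k|+\sqrt2)$ such that $\sum\gamma_k=1$, $\sum|\gamma_k|\le C$, and
every $u:L\to\R^3$ satisfies
\begin{equation}\label{eq:resolve}
\frac{k\cdot(u(k)-u(0))}{|k|^2}=\sum_{(a,a')}\gamma_k(a,a')\,\ell_{aa'}(u).
\end{equation}
\end{lemma}

\begin{proof}
Space is tiled face to face by cells with vertices in $L$. Split each octahedron
into four simplices around a diagonal, and extend $u$ continuously so that it is
affine on each simplex $s$, with gradient $F_s$. The symmetric part of $F_s$
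depends linearly on the values of $u$ on the cell that contains $s$. By
Lemma~\ref{lem:cell}, it vanishes whenever the linearized strains of that cell
vanish. It is therefore a linear combination of those strains. The coefficients
are bounded, as there are only finitely many cases up to translation.

Cut the segment from $0$ to $k$ into pieces that each lie in one simplex $s$, and
let $t_s|k|$ be their lengths, so that $\sum t_s=1$. The left side of
\eqref{eq:resolve} equals $\sum_st_s\,k\cdot F_sk/|k|^2$, which involves only the
symmetric parts. This gives \eqref{eq:resolve} with $\sum|\gamma_k|\le C$, and with
the stated support since cells have diameter at most $\sqrt2$. The choice
$u=\mathrm{id}$ shows that $\sum\gamma_k=1$.
\end{proof}

\subsection{Existence of reference configurations}

Put $d(z)=\sigma(z)^2$ if $z$ is cubic, and $d(z)=1$ otherwise. For $R\ge4$ define
$\delta_R\ge0$ and $D$ by
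\[
\delta_R(x)^2=R\sum_{z\in Y\cap B(x,12R)}d(z),\qquad D=S+\nirr+\ntw .
\]
Call $x$ \emph{$R$-good} if $\delta_R(x)\le\delta_0$, and \emph{$R$-bad} otherwise.
The absolute constant $\delta_0\in(0,1)$ is fixed in the next proposition. If $x$
is $R$-good, all sites in $B(x,12R)$ are cubic. Each $z$ contributes to
$\delta_R(x)$ for $O(R^3)$ sites $x$, so
\begin{equation}\label{eq:bad}
\sum_{x\ R\text{-good}}\delta_R(x)^2\le CR^4S,\qquad
\#\{x:\ x\text{ is $R$-bad}\}\le CR^4D .
\end{equation}

\begin{prop}[Reference configuration]\label{prop:chart}
There are absolute constants $C_0$ and $\delta_0$, with $C_0\delta_0\le10^{-3}$,
for which the following holds. Let $R\ge4$, let $x$ be $R$-good, and write
$\delta=\delta_R(x)$. Then there are $A\in O(3)$ and $\Phi:L\cap B(0,2R)\to Y$ such
that $\Phi(0)=x$, the image of $\Phi$ contains $Y\cap B(x,R)$, and
\begin{equation}\label{eq:chart}
|\Phi(k)-\Phi(k')-A(k-k')|\le C_0\delta\,|k-k'|\qquad\text{for all }k,k'.
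\end{equation}
\end{prop}

In particular $\Phi$ is injective and its values are cubic. By
Lemma~\ref{lem:descent}(a), it maps edges to bonds.

\begin{proof}
\emph{Step 1: a common orientation.} All sites in $B(x,10R)$ are cubic and
interior. Two bonded sites $z,z'$ in this ball belong to a set of four mutually
bonded sites. By (Q3) and Lemma~\ref{lem:rigid}, the twelve differences of these
four sites lie within Hausdorff distance $C\sigma(z)$ of $N(z)-z$, and within
$C\sigma(z')$ of $N(z')-z'$. So the Hausdorff distance between $N(z)-z$ and
$N(z')-z'$ is at most $C(\sigma(z)+\sigma(z'))$.

By Lemma~\ref{lem:descent}(b), any site $z\in B(x,10R)$ is joined to $x$ by a path
of at most $3|z-x|$ bonds along which the distance to $x$ strictly decreases. By
the Cauchy--Schwarz inequality, the sum of $\sigma$ along this path is at most
$C\delta$. Let $A$ be the matrix of Lemma~\ref{lem:rigid} at $x$. We conclude that
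$N(z)-z$ lies within Hausdorff distance $C_1\delta$ of $A\cub$, where $C_1$ does
not depend on $\delta_0$. Put $C_0=3C_1$, and fix $\delta_0<1$ with
$C_0\delta_0\le10^{-3}$.

\emph{Step 2: commuting shifts.} For a site $z\in B(x,10R)$ and $e\in\cub$, let
$\tau_ez$ be the neighbor of $z$ within $C_1\delta$ of $z+Ae$. Every neighbor of
$z$ has this form. Sites within $4C_1\delta$ of each other coincide, so on
$Y\cap B(x,10R-2)$ we have
\begin{equation}\label{eq:commute}
\tau_e\tau_f=\tau_f\tau_e,\qquad\tau_{-e}\tau_e=\mathrm{id},\qquad
\tau_e\tau_f=\tau_{e+f}\ \text{ if }e+f\in\cub .
\end{equation}
That ball contains every site that can be reached from $x$ in at most $9R$ steps.
On the box $K=\{\sum k_ib_i\in L:\max|k_i|\le3R\}$ we can therefore define
\[
\Phi(k)=\tau_{b_1}^{k_1}\tau_{b_2}^{k_2}\tau_{b_3}^{k_3}x ,
\]
where negative powers of $\tau_{b_i}$ stand for powers of $\tau_{-b_i}$. Then
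\begin{equation}\label{eq:shift}
\Phi(k+e)=\tau_e\Phi(k)\qquad\text{whenever }e\in\cub\text{ and }k,k+e\in K.
\end{equation}
For $e=\pm b_i$ this follows from the first two rules in \eqref{eq:commute}. For
$e=b_i-b_j$, pass through $k+b_i\in K$ and use the third.

Since $2|k|^2=\sum k_i^2+(\sum k_i)^2$, the box contains $L\cap B(0,2R)$, and any
$k,k'\in K$ are joined in $K$ by at most $3|k-k'|$ edges. Summing
\eqref{eq:shift} along these edges gives \eqref{eq:chart} on $K$. Finally, by
Step~1 a site $z\in B(x,R)$ is reached from $x$ by at most $3R$ shifts. Each shift
changes each coordinate $k_i$ by at most $1$, so \eqref{eq:shift} gives $z=\Phi(k)$
with $k\in K$. By \eqref{eq:chart}, $|k|\le2R$.
\end{proof}

\section{Localization of the energy}\label{sec:loc}

\subsection{Interactions of a given range}

For a compactly supported $C^1$ function $W$ on $[0,\infty)$, put
\begin{equation}\label{eq:w}
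w(x)=\sum_{x'\in Y\setminus\{x\}}W(|x-x'|)-\sum_{k\in L\setminus\{0\}}W(|k|),\qquad
\kappa(W)=\frac1{12}\sum_{k\in L\setminus\{0\}}|k|\,W'(|k|).
\end{equation}

\begin{prop}\label{prop:scale}
Let $R\ge4$. If $W$ vanishes on $[R,\infty)$ and $|W''|\le R^{-2}$, then
\begin{align}
\Big|\sum_{x\ R\text{-good}}w(x)-\kappa(W)\,T\Big|&\le CR^7(S+\alpha D),\label{eq:good}\\
\Big|\sum_{x\in Y}w(x)-\kappa(W)\,T\Big|&\le CR^7D.\label{eq:all}
\end{align}
\end{prop}

\begin{proof}
We have $|W'|\le1/R$ and $|W|\le1$, so $|w|\le CR^3$. In view of \eqref{eq:bad},
it suffices to prove \eqref{eq:good}.

Let $m$ be the number of $R$-bad sites. For each $R$-good site $x$ choose a map
$\Phi_x$ as in Proposition~\ref{prop:chart}. Let $G\subset O(3)$ be the symmetry
group of $L$, which has $48$ elements. For $g\in G$, the map $\Phi_x\circ g$ also
satisfies the conclusions of that proposition, with $Ag$ in place of $A$. These
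maps form a family $\mathcal F$ with $48(n-m)$ distinct members.

\emph{Step 1: expansion at one site.} Take $\Phi\in\mathcal F$ with matrix $A$, and
write $x=\Phi(0)$ and $\delta=\delta_R(x)$. As $\Phi$ is injective and covers
$Y\cap B(x,R)$,
\begin{align*}
w(x)&=\sum_{0<|k|\le2R}\big(W(|\Phi(k)-x|)-W(|k|)\big)\\
&=\sum_{0<|k|\le R}|k|\,W'(|k|)\Big(\frac{|\Phi(k)-x|}{|k|}-1\Big)+O(R^3\delta^2),
\end{align*}
by Taylor's formula and \eqref{eq:chart}. The displacement
$u(k)=A^{-1}(\Phi(k)-x)-k$ has Lipschitz constant at most $C_0\delta$. Apply
\eqref{eq:lin} to the vector $k$, then Lemma~\ref{lem:resolve}, and then
\eqref{eq:lin} to each edge. For $0<|k|\le R$ this gives
\[
\frac{|\Phi(k)-x|}{|k|}-1=\sum_{(a,a')}\gamma_k(a,a')\,\eps(\Phi(a),\Phi(a'))+O(\delta^2).
\]
Hence
\begin{equation}\label{eq:site}
w(x)=\sum_{(a,a')}c(a,a')\,\eps(\Phi(a),\Phi(a'))+O(R^3\delta^2),\qquad
c=\sum_{0<|k|\le R}|k|\,W'(|k|)\,\gamma_k .
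\end{equation}
The weights $c$ do not depend on $\Phi$. They are supported in $B(0,R+\sqrt2)$, and
they satisfy $\sum c=12\kappa(W)$ and $\sum|c|\le CR^3$.

\emph{Step 2: a double count.} Fix an edge $(a,a')$ in $B(0,R+\sqrt2)$. For a bond
$(z,z')$, let $\mu(z,z')$ be the number of $\Phi\in\mathcal F$ with $\Phi(a)=z$ and
$\Phi(a')=z'$. We claim that $\mu\le4$.

Complete $(a,a')$ to a tetrahedral cell of $L$; it lies in $B(0,2R)$. The three
vertices other than $a$ must be mapped to a triangle of bonds in $N(z)$, with
$a'\mapsto z'$. If $\mu(z,z')>0$ then $z$ is cubic, so (Q3) leaves four ways of doing
this. Now let $\Phi,\tilde\Phi\in\mathcal F$, with matrices $A,\tilde A$, agree on
the tetrahedron. Every $e\in\cub$ is a difference of two of its vertices, so
$|Ae-\tilde Ae|\le2\cdot10^{-3}$ by \eqref{eq:chart}. If the two maps agree at one
end of an edge, their values at the other end are thus within $4\cdot10^{-3}$, and
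so are equal. By (Q1) each nonzero lattice point has a neighbor closer to $0$, so
$L\cap B(0,2R)$ is connected by edges. Hence $\Phi=\tilde\Phi$, and the claim follows.

There are at most $12n$ bonds, and $\sum_\bonds\mu=\#\mathcal F=48(n-m)$. So the
nonnegative numbers $4-\mu$ add up to at most $48m$. Since $|\eps|<\alpha$ on
bonds,
\begin{equation}\label{eq:count}
\Big|\frac1{48}\sum_{\Phi\in\mathcal F}\eps(\Phi(a),\Phi(a'))-\frac T{12}\Big|
=\frac1{48}\Big|\sum_\bonds(4-\mu)\,\eps\Big|\le\alpha m .
\end{equation}

Sum \eqref{eq:site} over $\mathcal F$, divide by $48$, and insert \eqref{eq:count}.
The result is
\[
\sum_{x\ R\text{-good}}w(x)=\kappa(W)\,T+O(R^3\alpha m)
+O\Big(R^3\sum_{x\ R\text{-good}}\delta_R(x)^2\Big),
\]
and \eqref{eq:bad} gives \eqref{eq:good}.
\end{proof}

\subsection{The number of medium-range pairs}

For $\lambda\in\Lambda$, let $P_\lambda$ be the set of ordered pairs of sites whose
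distance differs from $\lambda$ by less than $1/100$.

\begin{lemma}\label{lem:pairs}
Up to errors $O(\nirr)$,
\[
\#P_{\sqrt2}=6n,\qquad\#P_{\sqrt{8/3}}=2\ntw,\qquad\#P_{\sqrt3}=24n-6\ntw .
\]
\end{lemma}

\begin{proof}
Count the triples $(p,q,z)$ with $(p,q)\in P_\lambda$ and $p,q\in N(z)$. Each site
occurs in $O(1)$ pairs and triples. For all but $O(\nirr)$ pairs $(p,q)$, the ball
$B(p,5)$ contains only regular sites. Such a pair has a common neighbor by
Lemma~\ref{lem:descent}(c). That neighbor is interior, so by Lemma~\ref{lem:ring}
the pair has exactly $\nu_\lambda$ common neighbors. The number of triples is
therefore $\nu_\lambda\#P_\lambda+O(\nirr)$. On the other hand, the number of
triples with a given regular $z$ is listed in (Q2). Summing over $z$ gives $24n$,
$6\ntw$ and $48n-12\ntw$ in the three cases, up to $O(\nirr)$. Divide by $4$, $3$
and $2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

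Fix smooth functions $\eta,\theta:[0,\infty)\to[0,1]$. Let $\eta=0$ on $[0,4/3]$ and
$\eta=1$ on $[7/5,\infty)$; let $\theta=1$ on $[0,\sqrt{7/2}]$ and $\theta=0$ on
$[19/10,\infty)$. Then $\eta V=\sum_{j\ge0}W_j$, where
\[
W_0=\eta\,\theta\,V,\qquad
W_j(r)=\big(\theta(2^{-j}r)-\theta(2^{1-j}r)\big)V(r)\quad(j\ge1).
\]
Let $w_j$ be the function \eqref{eq:w} associated with $W_j$.

\subsection{Short-range energy}

By \eqref{P:pos}, only triangles of bonds can have negative three-body energy.
Each site lies in at most $24$ of them, and each irregular site in at most $23$.
So the three-body part of $E(Y)$ is at least $-48n+2\nirr$. By \eqref{eq:well}, the
bonds contribute at least $-12n+V'(1)T+S/2$.

For all other pairs write $V=\eta V+(1-\eta)V$. The second term is at least
$-C\alpha^{1/4}$, by \eqref{V:gap} and \eqref{eq:decay}. It vanishes beyond $7/5$,
so by Lemma~\ref{lem:descent}(a) it affects only pairs of irregular sites. Using
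\eqref{eq:estar}, we obtain
\begin{equation}\label{eq:short}
E(Y)-e^*n\ge\tfrac12S+(2-C\alpha^{1/4})\,\nirr+V'(1)\,T+\sum_{j\ge0}\sum_{x\in Y}w_j(x).
\end{equation}

\subsection{Long-range energy}

For $j\ge1$ the function $W_j$ is supported in $[2^{j-1}\sqrt{7/2},R_j]$, where
$R_j=2^{j+1}$. By \eqref{eq:decay}, $|W_j''|\le C\alpha R_j^{-10}$. Apply
\eqref{eq:all} to $W_j/(C\alpha R_j^{-8})$ and sum over $j$:
\begin{equation}\label{eq:long}
\sum_{j\ge1}\Big|\sum_{x\in Y}w_j(x)-\kappa(W_j)\,T\Big|
\le C\alpha D\sum_{j\ge1}R_j^{-1}\le C\alpha D .
\end{equation}

\subsection{Medium-range energy}

The function $W_0$ and its first two derivatives are $O(\alpha^{1/4})$. For $W_0$ the
bound \eqref{eq:all} is too crude, because a twisted site costs only about
$\alpha^{1/2}$. We therefore apply \eqref{eq:good} with $R=4$,
\begin{equation}\label{eq:medgood}
\sum_{x\ 4\text{-good}}w_0(x)\ge\kappa(W_0)\,T-C\alpha^{1/4}(S+\alpha D),
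\end{equation}
and at the $4$-bad sites we compare $w_0$ with
\[
h(x)=\sum_{\lambda\in\Lambda}V(\lambda)\,\#\{x':(x,x')\in P_\lambda\}
-6V(\sqrt2)-24V(\sqrt3).
\]
Note that $W_0=V$ on $\Lambda$ and that
$\sum_{k\ne0}W_0(|k|)=6V(\sqrt2)+24V(\sqrt3)$.

At a $4$-good site, Proposition~\ref{prop:chart} shows that the three counts in $h$
are those of $L$, namely $6$, $0$ and $24$, so $h=0$. Hence Lemma~\ref{lem:pairs} and
\eqref{V:fcc} give
\[
\sum_{x\ 4\text{-bad}}h(x)=\sum_{x\in Y}h(x)\ge2\alpha^{1/2}\ntw-C\alpha^{1/4}\nirr .
\]

At every site, $|w_0-h|\le C\alpha^{1/4}$. For all but $O(\nirr)$ sites $x$, the ball
$B(x,5)$ contains only regular sites, and then more is true. By
Lemma~\ref{lem:descent}(a) and (c), any site $x'$ with $4/3<|x-x'|<19/10$ shares
a neighbor with $x$, and that neighbor is interior. By Lemma~\ref{lem:rigid} and
(Q2), $|x-x'|=\lambda+O(\alpha)$ for some $\lambda\in\Lambda$. Therefore
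$|w_0(x)-h(x)|\le C\alpha^{5/4}$ at such $x$.

By \eqref{eq:bad}, there are at most $CD$ sites that are $4$-bad. Combining these
estimates with \eqref{eq:medgood}, we get
\begin{equation}\label{eq:medium}
\sum_{x\in Y}w_0(x)\ge\kappa(W_0)\,T+2\alpha^{1/2}\ntw
-C\alpha^{1/4}(S+\nirr)-C\alpha^{5/4}D .
\end{equation}

\subsection{Conclusion}\label{sec:end}

Insert \eqref{eq:long} and \eqref{eq:medium} into \eqref{eq:short}. By
\eqref{V:eq}, the coefficient of $T$ is
\[
V'(1)+\sum_{j\ge0}\kappa(W_j)=\frac1{12}\sum_{k\in L\setminus\{0\}}|k|\,V'(|k|)=0 .
\]
What remains is
\[
E(Y)-e^*n\ge\big(\tfrac12-C\alpha^{1/4}\big)S+\big(2-C\alpha^{1/4}\big)\nirr
+\big(2\alpha^{1/2}-C\alpha\big)\ntw ,
\]
which implies \eqref{eq:fine} for small $\alpha$.

By (Q1), a site with maximal first coordinate cannot be regular. So $\nirr\ge1$, and
$E(Y)>e^*\#Y$ for every nonempty separated $Y$. By Proposition~\ref{prop:sep}, the
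same holds for every nonempty finite $Y$.

Finally, fix $r>0$. The series $\Efcc(r)$ converges absolutely, by \eqref{eq:decay}
and \eqref{P:supp}. For each fixed $\rho$, the proportion of points of $Y_R$ within
distance $\rho$ of $\partial B(0,R)$ tends to $0$ as $R\to\infty$. Hence
$E(rY_R)/\#Y_R\to\Efcc(r)$. The lower bound just proved now gives $\Efcc(r)\ge e^*$,
so $\min_{r>0}\Efcc(r)=\Efcc(1)$. This establishes \eqref{eq:lower}, and the case
$r=1$ of the limit is \eqref{eq:limit}.\qed

\section{Appendix}

\subsection*{Proof of Lemma~\ref{lem:ring}}

Let $Z$ be the set of common neighbors of $p$ and $q$. It lies within $o(1)$ of a
circle with center $(p+q)/2$ and radius $\sqrt{1-\lambda^2/4}$. In the three cases
this radius is $1/\sqrt2$, $1/\sqrt3$ and $1/2$, so a unit chord subtends the angle
$2\pi/\nu_\lambda$. Separation gives $\#Z\le\nu_\lambda$.

Each $z\in Z$ is regular and has $p,q$ among its neighbors. By the last row of
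(Q2), it is bonded to $2$, $2$ or $1$ other points of $Z$, respectively. Since
$x\in Z$, this settles the cases $\lambda=\sqrt{8/3}$ and $\lambda=\sqrt3$.

Let $\lambda=\sqrt2$. The two points of $Z$ bonded to $x$ come from the other
diagonal of the square, so they are not bonded to each other. Each of them is
therefore bonded to a fourth point $x^*\in Z$, and this point is unique because
$\#Z\le4$. Four separated points near the circle form a square up to $o(1)$, and
$x^*$ is the vertex opposite to $x$. Thus $x^*=p+q-x+o(1)$.\qed

\subsection*{Proof of Lemma~\ref{lem:cell}}

For a tetrahedron, extend $u$ to an affine map with gradient $F$. The symmetric
form $v\mapsto v\cdot Fv$ vanishes on three independent vectors and on their
differences, so it is zero and $F$ is skew-symmetric.

For an octahedron, the same argument shows that the restriction of $u$ to one face
extends to an infinitesimal motion, which we subtract. After scaling, the vertices
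are $\pm v_1,\pm v_2,\pm v_3$ with $(v_i)$ orthonormal, and $u(v_i)=0$. Let
$\{i,j,l\}=\{1,2,3\}$. The edges from $-v_i$ to $v_j$ and to $v_l$ force
$u(-v_i)=t_i(v_i-v_j-v_l)$ for some $t_i\in\R$. The edge from $-v_i$ to $-v_j$ then
gives $t_i+t_j=0$. As this holds for all three pairs, $t_1=t_2=t_3=0$.\qed

\subsection*{Notation}

\begin{enumerate}
\item $L$ is the fcc lattice and $e^*=\Efcc(1)$ its energy per particle.
\item $\cub$ and $\tcub$ are the model neighborhoods, and
$\Lambda=\{\sqrt2,\sqrt{8/3},\sqrt3\}$.
\item $\bonds$ is the set of ordered bonds, $\eps$ their strain,
$S=\sum\eps^2$ and $T=\sum\eps$.
\item $n$, $\nirr$ and $\ntw$ count all, irregular and twisted sites, and
$D=S+\nirr+\ntw$.
\item $\sigma(x)$ measures the strain near $x$, and $\delta_R(x)$ the strain and
defects at scale $R$.
\item $w(x)$ is the excess $W$-energy of a site, and $\kappa(W)$ the coefficient of
$T$; see \eqref{eq:w}.
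\end{enumerate}

\end{document}
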